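\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\title{Bounds on the Entropy of a Polynomial Function of a Random Variable and their Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be uniform on $\F_q^n$ and let $f$ be a polynomial map of degree $d$. Estimating $H(f(X))$ within an additive constant is as hard as standard cryptographic problems, already for $q=2$ and $d=3$. We show that it can be estimated within a constant \emph{factor} in randomized polynomial time, for every fixed degree and over every finite field. The reason is that $H(f(X))/\log q$ equals, up to factors depending only on $d$, the transcendence degree of an explicit polynomial map built from $f$. Over $\F_2$ the approximation factor is about $d2^d$. The same algorithm estimates the logarithm of the size of the image of $f$, for which every factor below $2^{d-1}$ is NP-hard. For large fields the factor tends to $1$. On the way, we prove a lower bound on entropy in terms of transcendence degree that holds in every characteristic, and we give an approximation scheme for the transcendence degree of polynomials of bounded degree over any finite field.
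\end{abstract}

\section{The Problem}
Let $\F_q$ be the field with $q$ elements and let $X$ be a random variable (r.v.) uniformly distributed on $\F_q^n$. Let $f=(f_1,\ldots,f_m)$ be a list of polynomials in $\F_q[x_1,\ldots,x_n]$ of total degree at most $d\ge1$, given by their coefficients. We want to estimate
\begin{equation}\label{eq:problem}
H(f)=H(f(X))\qquad\mbox{and}\qquad H_0(f)=\log|f(\F_q^n)|,
\end{equation}
where $H(\cdot)$ is the Shannon entropy and logarithms are in base $2$. The quantity $H_0(f)$ is called the max-entropy of $f(X)$, and $H(f)\le H_0(f)$.

Cicalese, Gargano and Vaccaro \cite{CGV} asked how much entropy a non-injective function of a r.v. retains. They determined the smallest possible value, and the largest up to $0.08608$ bits, among all functions with a given number of values. Their algorithm takes as input the list of all the probabilities. They also pointed to the related problem (\ref{eq:problem}), where the alphabet is exponentially large and only a short description of the function is available. If $d=1$, both quantities in (\ref{eq:problem}) equal $\log q$ times the rank of a matrix. We look for a substitute for this formula in higher degree.

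The complexity of (\ref{eq:problem}) was first studied by Dvir, Gutfreund, Rothblum and Vadhan \cite{DGRV}. They proved that approximating $H(f)$ within an additive constant, for $q=2$ and $d=3$, is complete for the class of problems that have statistical zero-knowledge proofs with logarithmic-space verifier and simulator. This class contains, for instance, quadratic residuosity and graph isomorphism. They also gave two polynomial time algorithms.
\begin{itemize}
\item For homogeneous quadratic maps over prime fields other than $\F_2$, the first distinguishes Shannon entropy below $k$ from collision entropy above $(2+o(1))k$.
\item For maps of degree $d$ over $\F_2$, the second distinguishes $H_0(f)<k$ from $H_0(f)\ge(1+o(1))k^d$.
\end{itemize}
This leaves open whether either quantity in (\ref{eq:problem}) can be approximated within a constant factor. To our knowledge this was not known for cubic maps over $\F_2$, or for any higher degree. We give a positive answer for all degrees and all finite fields.

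\section{The Results}
The \emph{rank} of a list $g=(g_1,\ldots,g_m)$ of polynomials, written $\rk(g)$, is the largest number of algebraically independent polynomials in the list. It is the transcendence degree of the field they generate, and it does not change when the field of coefficients is extended.

Over a small field, $\rk(f)$ can be far from $H(f)$. For example, take one variable $x_{ij}=x_{ji}$ over $\F_2$ for each pair of distinct $i,j\le k$, and put
\begin{equation}\label{eq:example}
\ell_i=\sum_{j\ne i}x_{ij},\qquad f_{ij}=\ell_i\ell_j+x_{ij}^2+x_{ij}.
\end{equation}
The $f_{ij}$ are multilinear. On binary inputs they depend only on $\ell_1,\ldots,\ell_k$, so $H(f)\le k$. Yet their Jacobian at the origin is the identity, so $\rk(f)=\binom k2$.

We therefore replace $f$ with a different polynomial map. Set
\begin{equation}\label{eq:param}
b=\left\lfloor\frac{d-1}{q-1}\right\rfloor,\qquad \Delta=\min\{d,q-1\}\cdot q^b .
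\end{equation}
Substitute $y_i+y_i^q+\cdots+y_i^{q^b}$ for each variable $x_i$ in $f$, and expand the result as a formal polynomial. The \emph{lift} $f^\sharp$ of $f$ is obtained by keeping only the terms whose total degree is one of
\[
q^b,\ 2q^b,\ \ldots,\ (q-1)q^b .
\]
The lift has degree at most $\Delta$, and $\Delta\le d2^{d-1}$ because $q\le2^{q-1}$. If $q>d$, then $f^\sharp=f-f(0)$. If $q=2$ and $d=3$, the monomials $x_1$, $x_1x_2$ and $x_1x_2x_3$ have lifts $y_1^4$, $y_1^2y_2^2$ and $y_1y_2y_3(y_1+y_2+y_3)$. In (\ref{eq:example}), with $d=2$, the lift of $f_{ij}$ is $\ell_i\ell_j$, so the rank drops to at most $k$.

Finally, let $N$ be the number of non-constant monomials in $b+2$ variables that have total degree at most $d$ and degree less than $q$ in each variable.

\begin{theorem}\label{th:main}
Let $f\colon\F_q^n\to\F_q^m$ have degree at most $d$, and let $r=\rk(f^\sharp)$. Then
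\begin{equation}\label{eq:main}
\frac rN\log\frac{q^{b+2}}{\Delta}\le H(f)\le H_0(f)\le r\log(q\Delta).
\end{equation}
In particular, for $q=2$,
\begin{equation}\label{eq:binary}
\frac{r}{2^d-1}\le H(f)\le H_0(f)\le d\,r .
\end{equation}
\end{theorem}

The lower bound in (\ref{eq:binary}) cannot be improved by more than a factor $2$. Indeed, the map $(z_1\cdots z_{d-1}x_i)_{i\le k}$ has entropy at most $2^{1-d}k+d-1$. Its lift has rank $k$, since each component involves a variable that appears in no other.

The ratio between the two ends of (\ref{eq:main}) is
\begin{equation}\label{eq:kappa}
\kappa=\kappa(q,d)=\frac{N\log(q\Delta)}{\log(q^{b+2}/\Delta)} .
\end{equation}
We have $\kappa(2,d)=d(2^d-1)$. In general $\Delta<q^{b+1}$, so $\kappa\le(b+2)N$. For $3\le q\le d$, the bound $N<q^{b+2}$ gives $\kappa\le d^3\,3^{(d-1)/2}$. For $q>d$ we get $\kappa\le d(d+3)$. Hence $\kappa=O(d2^d)$, uniformly in $q$.

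Our main algorithmic result is the following.

\begin{theorem}\label{th:algo}
Fix $d\ge1$ and $\epsilon>0$. There is a randomized algorithm that, given $f\colon\F_q^n\to\F_q^m$ of degree at most $d$, runs in time polynomial in $n$, $m$ and $\log q$, and outputs a number $h$ that satisfies, with probability at least $2/3$,
\begin{equation}\label{eq:algo}
h\le H(f)\le H_0(f)\le(1+\epsilon)\,\kappa\, h .
\end{equation}
If $q>d$, the same statement holds with $\log(qd)/\log(q/d)$ in place of $\kappa$.
\end{theorem}

The number $h$ also approximates every R\'enyi entropy of order between $0$ and $1$, since these lie between $H(f)$ and $H_0(f)$. The last factor in Theorem \ref{th:algo} tends to $1$ as $q$ grows, whatever the characteristic of the field.

For $q=2$, the exponential dependence on $d$ in (\ref{eq:algo}) is unavoidable. The next lemma shows that our factor for $H_0(f)$ is within about $2d$ of the best possible, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

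\begin{lemma}\label{le:hard}
For all $d\ge2$ and $\epsilon>0$, it is NP-hard to approximate $H_0(f)$ within a factor $2^{d-1}-\epsilon$ for maps $f$ of degree $d$ over $\F_2$.
\end{lemma}
\begin{IEEEproof}
H{\aa}stad \cite{Has} proved the following for every $\eta>0$. Given $E$ linear equations over $\F_2$, let $w$ be the largest number of them that can hold simultaneously. Then it is NP-hard to distinguish $w\ge(1-\eta)E$ from $w\le(1/2+\eta)E$.

Write the equations as $\ell_i(z)=1$, with $\ell_i$ affine and $z\in\F_2^k$, and put $R=\lceil k/\eta\rceil$. For each $\mathbf i\in\{1,\ldots,E\}^{d-1}$ and each $c\in\{1,\ldots,R\}$, introduce a new variable $x_{\mathbf i,c}$ and the output
\[
x_{\mathbf i,c}\,\ell_{i_1}(z)\cdots\ell_{i_{d-1}}(z).
\]
If $z$ satisfies exactly $u$ equations, the resulting map $f$ takes exactly $2^{Ru^{d-1}}$ values as $x$ varies. Therefore
\[
Rw^{d-1}\le H_0(f)\le Rw^{d-1}+k .
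\]
The values of $H_0(f)$ in the two cases differ by a factor of at least $(1-\eta)^{d-1}/((1/2+\eta)^{d-1}+\eta)$. This tends to $2^{d-1}$ as $\eta\to0$.
\end{IEEEproof}

Lemma \ref{le:hard} concerns $H_0$ only. We do not know whether the Shannon entropy over a fixed small field can be approximated within a factor $1+\epsilon$. We also note that, over small fields, the exponent in our running time grows exponentially with $d$.

Theorems \ref{th:main} and \ref{th:algo} rest on two results that may be useful elsewhere. The first compares entropy with rank when the field is larger than the degree. Below, $H_\alpha(W)=\frac1{1-\alpha}\log\sum_wP\{W=w\}^\alpha$ is the R\'enyi entropy of order $\alpha$.

\begin{theorem}\label{th:rank}
Let $g\colon\F_q^n\to\F_q^m$ have degree at most $\Delta$ and rank $r\ge1$. Then
\begin{equation}\label{eq:rank}
r\log\frac q\Delta\le H_{1+1/r}(g(X))\le H(g)\le H_0(g)\le r\log(q\Delta).
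\end{equation}
\end{theorem}

The last inequality is a standard consequence of B\'ezout's inequality; the new part is the first one. It is nearly attained: if $\Delta$ divides $q-1$, the map $(x_1^\Delta,\ldots,x_r^\Delta)$ has entropy $r(\log q-(1-1/q)\log\Delta)$. Dvir, Gabizon and Wigderson \cite{DGW} related rank to entropy over prime fields of exponential size. Related estimates in arbitrary characteristic, again for fields whose size grows with the number of variables or with the rank, appear in \cite{GSS,GVJZ}. What matters for us is that (\ref{eq:rank}) is already useful when $q\ge2\Delta$.

The second result concerns the computation of the rank.

\begin{theorem}\label{th:ptas}
Let $0<\epsilon<1$, and let $g_1,\ldots,g_m\in\F_q[x_1,\ldots,x_n]$ have degree at most $\Delta$ and rank $r$. Put $t=\lceil\Delta^{1/\epsilon}\rceil$. There is a randomized algorithm, running in time polynomial in $m$, $(n+1)^t$ and $\log q$, that outputs an integer $\rho$ such that
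\[
(1-\epsilon)r\le\rho\le r
\]
with probability at least $2/3$.
\end{theorem}

In characteristic zero, or larger than $\Delta^r$, the rank equals the rank of the Jacobian matrix \cite{DGW}. In that setting Bhargava, Bl\"aser, Jindal and Pandey \cite{BBJP} gave a deterministic approximation scheme. In small characteristic the Jacobian can miss the rank entirely, as it does for $(x_1^2,\ldots,x_n^2)$ over $\F_2$, and our lifts are full of such powers. There, no polynomial time algorithm for the exact rank is known, although testing independence is in $\mathrm{AM}\cap\mathrm{coAM}$ \cite{GSS}.

Pandey, Saxena and Sinhababu \cite{PSS}, extending an idea of Kumar and Saraf \cite{KS}, gave a criterion based on truncated Taylor expansions at a generic point. It is exact once the order of truncation reaches the inseparable degree, which can be exponential. Our algorithm uses the same expansions. Our contribution is to show that a \emph{constant} order of truncation loses only an $\epsilon$ fraction of the rank.

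\section{Some Applications}
We first return to two settings considered in \cite{CGV}. The proofs in this section use only the statements above.

\subsection{Aggregating a polynomial source}
The central problem of \cite{CGV} is to maximize $H(\varphi(W))$ over the functions $\varphi$ with a prescribed number of values. If $W=f(X)$, the distribution of $W$ is too long to be listed. The optimum can nevertheless be estimated.

\begin{corollary}\label{co:aggr}
Let $W=f(X)$ with $f$ of degree at most $d$. Let $M=q^k$ with $k\ge1$, and put $\mu=\min\{\log M,H_0(f)\}$. Then
\[
\frac{\mu}{2\kappa}\le\max_\varphi H(\varphi(W))\le\mu,
\]
where $\varphi$ ranges over all functions with at most $M$ values. The lower bound is achieved by a linear $\varphi$. Hence, for fixed $d$, the maximum can be approximated within a constant factor in randomized polynomial time.
\end{corollary}
\begin{IEEEproof}
The upper bound is immediate, and we may assume $\mu>0$. Let $S=f(\F_q^n)$. For a uniformly random linear $\varphi\colon\F_q^m\to\F_q^k$, the expected number of pairs $(u,v)\in S^2$ with $\varphi(u)=\varphi(v)$ is at most $|S|+|S|^2/M$. By the Cauchy--Schwarz inequality, some linear $\varphi$ has $|\varphi(S)|\ge\min\{|S|,M\}/2$. Also, some linear $\varphi$ has $|\varphi(S)|\ge2$. The better of the two satisfies
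\[
H_0(\varphi\circ f)\ge\max\{\mu-1,1\}\ge\mu/2.
\]
Since $\varphi\circ f$ has degree at most $d$, Theorem \ref{th:main} gives $H(\varphi\circ f)\ge\mu/(2\kappa)$. Finally, Theorem \ref{th:algo} approximates $\mu$.
\end{IEEEproof}

\subsection{Leakage with non-uniform inputs}
In quantitative information flow \cite{MH}, the entropy of the output of a deterministic program measures what the program reveals about its secret input. Theorem \ref{th:algo} estimates this leakage for programs that compute maps of bounded degree. The input need not be uniform.

\begin{corollary}\label{co:biased}
Let $Z\in\F_q^n$ have independent coordinates, each taking every value with probability at least $\delta/q$, where $0<\delta\le1$. Put $k=\lceil d/\delta\rceil$ and $C=\sum_{j\le d}\binom kj$. For every $f$ of degree at most $d$,
\[
\frac{H(f)}{C\kappa}\le H(f(Z))\le H_0(f).
\]
Hence the output $h$ of Theorem \ref{th:algo} approximates $H(f(Z))$ within a factor depending only on $d$ and $\delta$.
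\end{corollary}
\begin{IEEEproof}
Only the lower bound needs a proof. Color each coordinate independently and uniformly with one of $k$ colors. For a set $S$ of colors, let $X_S$ be obtained from $X$ by setting to zero the coordinates whose color is not in $S$.

Since $d/k\le\delta$, each coordinate of $Z$ is a mixture of the uniform distribution, with weight $d/k$, and some other distribution. Let $V$ have independent coordinates with these other distributions, and let it be independent of $X$ and of the coloring. If $|S|=d$, then $V+X_S$ is distributed as $Z$. Conditioning does not increase entropy, so
\begin{equation}\label{eq:cond}
H(f(Z))\ge \mathbb E\,H(f(v+X_S)),
\end{equation}
where the expectation is over the value $v$ of $V$ and over the coloring.

Now fix $v$ and the coloring. Each monomial of $x\mapsto f(v+x)$ involves at most $d$ colors. By inclusion--exclusion, $f(v+X)$ is thus a linear combination of the $C$ random vectors $f(v+X_T)$ with $|T|\le d$. It follows that
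\[
H(f)=H(f(v+X))\le\sum_{|T|\le d}H(f(v+X_T)).
\]
For each $T$, choose a set $S\supseteq T$ of $d$ colors, independently of $v$ and of the coloring. Every possible value of $f(v+X_T)$ is a possible value of $f(v+X_S)$. Theorem \ref{th:main}, applied to the map $x\mapsto f(v+x_S)$, then gives $H(f(v+X_T))\le\kappa H(f(v+X_S))$. Take expectations and use (\ref{eq:cond}).
\end{IEEEproof}

The behavior of other notions of rank under random restrictions of the coordinates is studied in \cite{BC}.

\subsection{Additional relations}
A family of lossy functions \cite{PW} consists of injective functions and functions with a small image, and the two kinds should be computationally indistinguishable. Theorem \ref{th:algo} limits what polynomials can do here. Suppose that the functions are maps of fixed degree $d$ on $\F_q^n$ with public coefficients, and that the lossy ones have at most $q^{n/c}$ values, for a constant $c>\kappa(q,d)$. With $\epsilon$ small enough, the output $h$ separates the two kinds. Thus maps of bounded degree cannot lose a $1-o(1)$ fraction of their input without being detected.

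Two earlier ideas lie behind the lift. One is the description of Reed--Muller codes as extended cyclic codes, through the $q$-ary digits of exponents \cite{KLP}. The other is Kuhn's theorem \cite{Kuhn} that finite functors on vector spaces over $\F_q$ embed in sums of symmetric powers; the map $f\mapsto f^\sharp$ is an explicit embedding of this kind. We use neither result in the proofs.

\section{The Proof of Theorem \ref{th:main}}
The lift agrees with $f-f(0)$ on $\F_q^n$, but it can also be evaluated over an extension field $K$ of size larger than its degree, where Theorem \ref{th:rank} applies. We shall show that one value of $f^\sharp$ at a random point of $K^n$ is determined by $N$ values of $f$ at random points of $\F_q^n$. This transfers the lower bound from $K$ to $\F_q$.

Put $s=b+2$ and $K=\F_{q^s}$. Let $\Tr(\lambda)=\lambda+\lambda^q+\cdots+\lambda^{q^{s-1}}$ be the trace, which is an $\F_q$-linear map from $K$ onto $\F_q$. We apply it to vectors coordinate by coordinate. We start with a statement about carries.

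\begin{lemma}\label{le:carry}
Let $1\le e\le d$, $1\le j\le q-1$, and $i_1,\ldots,i_e\in\{0,\ldots,s-1\}$. If
\[
q^{i_1}+\cdots+q^{i_e}\equiv jq^b\pmod{q^s-1},
\]
then $q^{i_1}+\cdots+q^{i_e}=jq^b$. In particular, $i_1,\ldots,i_e\le b$.
\end{lemma}
\begin{IEEEproof}
Place $e$ tokens at the positions $i_1,\ldots,i_e$ of a cycle $0,1,\ldots,s-1$. A token at position $i$ has value $q^i$. As long as some position holds at least $q$ tokens, merge $q$ of them into one token at the next position of the cycle. A merge from position $s-1$ to position $0$ preserves the total value modulo $q^s-1$. Every other merge preserves it exactly.

Each merge lowers the number of tokens by $q-1$, and at least one token always remains. So there are at most $b$ merges. At the end every position holds fewer than $q$ tokens, and the total value lies between $1$ and $q^s-1$. It is congruent to $jq^b$, which lies in the same range, so it equals $jq^b$. By the uniqueness of the expansion in base $q$, all the remaining tokens are at position $b$.

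Suppose that some merge went from $s-1$ to $0$. The token it created would need at least $b$ further merges to reach position $b$, for a total of at least $b+1$. This is impossible. Hence the total value never changed. The last claim follows from $jq^b<q^{b+1}$.
\end{IEEEproof}

For $\lambda\in K\setminus\{0\}$, define
\[
\omega(\lambda)=-\sum_{j=1}^{q-1}\lambda^{-jq^b}.
\]

\begin{lemma}\label{le:trace}
For every $f$ of degree at most $d$ and every $y\in K^n$,
\begin{equation}\label{eq:trace}
f^\sharp(y)=\sum_{\lambda\in K\setminus\{0\}}\omega(\lambda)\bigl(f(\Tr(\lambda y))-f(0)\bigr).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Both sides are linear in $f$ and vanish on constants. So we may assume that $f=x_{k_1}\cdots x_{k_e}$ is a single monomial, with $1\le e\le d$ and with repeated indices allowed. Then
\[
f(\Tr(\lambda y))=\sum_{0\le i_1,\ldots,i_e<s}\lambda^{q^{i_1}+\cdots+q^{i_e}}\;y_{k_1}^{q^{i_1}}\cdots y_{k_e}^{q^{i_e}} .
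\]
The sum $-\sum_{\lambda\ne0}\lambda^u$ equals $1$ if $q^s-1$ divides $u$, and equals $0$ otherwise. The right side of (\ref{eq:trace}) is therefore the sum of the monomials $y_{k_1}^{q^{i_1}}\cdots y_{k_e}^{q^{i_e}}$ over all $j$ and all tuples that satisfy the congruence of Lemma \ref{le:carry}. By that lemma, these are exactly the tuples in $\{0,\ldots,b\}^e$ with $q^{i_1}+\cdots+q^{i_e}=jq^b$. They give the terms of degree $jq^b$ in
\[
\prod_{u=1}^e\bigl(y_{k_u}+y_{k_u}^q+\cdots+y_{k_u}^{q^b}\bigr),
\]
and the sum of these terms over $j$ is $f^\sharp(y)$ by definition.
\end{IEEEproof}

\begin{lemma}\label{le:agree}
For every $y\in\F_q^n$, we have $f^\sharp(y)=f(y)-f(0)$.
\end{lemma}
\begin{IEEEproof}
Again let $f$ be a monomial of degree $e$, with $1\le e\le d$. For $y\in\F_q^n$ we have $\Tr(\lambda y)=\Tr(\lambda)y$. So (\ref{eq:trace}) reads $f^\sharp(y)=c_ef(y)$, where
\[
c_e=\sum_{\lambda\ne0}\omega(\lambda)\Tr(\lambda)^e .
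\]
Let $e'\in\{1,\ldots,q-1\}$ be congruent to $e$ modulo $q-1$. Then $e'\le e$, and $c_e=c_{e'}$ because $\Tr(\lambda)\in\F_q$. By (\ref{eq:trace}), $c_{e'}$ is the value at $1$ of the lift of the univariate monomial $x^{e'}$. A sum of $e'<q$ powers of $q$ involves no carries, so it equals some $jq^b$ with $j<q$ only if all the powers are $q^b$. Hence the lift of $x^{e'}$ is $y^{e'q^b}$, and $c_e=1$.
\end{IEEEproof}

\begin{lemma}\label{le:transfer}
If $Y$ is uniform on $K^n$, then $H(f^\sharp(Y))\le N\,H(f)$.
\end{lemma}
\begin{IEEEproof}
Identify $K$ with $\F_q^s$ by choosing a basis. Let $\mathcal V$ be the space of functions from $K$ to $\F_q$ given by polynomials in the $s$ coordinates, of degree at most $d$ and with no constant term. Its dimension is $N$. The evaluations at nonzero points span the dual of $\mathcal V$. So there are nonzero $\lambda_1,\ldots,\lambda_N\in K$ such that every function in $\mathcal V$ is determined by its values at these points.

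For each $y\in K^n$, the map $\lambda\mapsto\Tr(\lambda y)$ is $\F_q$-linear. Hence every component of $\lambda\mapsto f(\Tr(\lambda y))-f(0)$ belongs to $\mathcal V$. By (\ref{eq:trace}), $f^\sharp(Y)$ is then a function of
\[
f(\Tr(\lambda_1Y)),\ \ldots,\ f(\Tr(\lambda_NY)).
\]
Each $\Tr(\lambda_iY)$ is uniform on $\F_q^n$, so each of these $N$ r.v.'s has entropy $H(f)$. The lemma follows from the subadditivity of entropy.
\end{IEEEproof}

We can now prove Theorem \ref{th:main}. If $r=0$, then $f^\sharp$ is constant. By Lemma \ref{le:agree}, $f$ is constant on $\F_q^n$, and there is nothing to prove. Let $r\ge1$. Lemma \ref{le:agree} and Theorem \ref{th:rank} over $\F_q$ give
\[
H_0(f)=H_0(f^\sharp)\le r\log(q\Delta).
\]
Lemma \ref{le:transfer} and Theorem \ref{th:rank} over $K$ give
\[
N\,H(f)\ge H(f^\sharp(Y))\ge r\log\frac{q^{b+2}}\Delta .
\]
This proves (\ref{eq:main}). For $q=2$ we have $b=d-1$, $\Delta=2^{d-1}$ and $N=2^{d+1}-2$, which yields (\ref{eq:binary}).

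\section{The Proof of Theorem \ref{th:rank}}
We use two published facts. For a polynomial $R$ and a point $a$, let $\mult(R,a)$ be the smallest degree of a monomial of $R(a+x)$. It follows from this definition that
\begin{equation}\label{eq:comp}
\mult(R\circ g,a)\ge\mult(R,g(a))
\end{equation}
for every polynomial map $g$.

\begin{fact}[\cite{DKSS}]\label{fa:sz}
If $R\in\F_q[x_1,\ldots,x_n]$ is not the zero polynomial, then $\sum_{a\in\F_q^n}\mult(R,a)\le q^{n-1}\deg R$.
\end{fact}

\begin{fact}[{\cite[Ch.~8]{BCS}, \cite{CM}}]\label{fa:bezout}
Let $g$ be a polynomial map over $\F_q$ of degree at most $\Delta$ and rank $r$. Over the algebraic closure of $\F_q$, the Zariski closure of the image of $g$ is an irreducible variety of dimension $r$ and degree at most $\Delta^r$. An affine variety of dimension $r$ and degree $D$ has at most $Dq^r$ points with coordinates in $\F_q$.
\end{fact}

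Fact \ref{fa:bezout} gives $|g(\F_q^n)|\le(q\Delta)^r$, which is the last inequality in (\ref{eq:rank}). The two middle inequalities hold because R\'enyi entropy is non-increasing in its order.

For the first inequality we use the method of multiplicities of Dvir, Kopparty, Saraf and Sudan \cite{DKSS}, choosing the multiplicity of each point according to its probability. Discarding components of $g$ cannot increase the R\'enyi entropy of $g(X)$. We may therefore assume that $g=(g_1,\ldots,g_r)$ has algebraically independent components. Let $P$ be the distribution of $g(X)$ on $\F_q^r$.

\begin{lemma}\label{le:mult}
It holds that $\sum_{y}P(y)^{1+1/r}\le\Delta/q$.
\end{lemma}
\begin{IEEEproof}
Fix $0<\theta<1$. For a large integer $D$ and each $y\in\F_q^r$, put
\[
\mu_y=\lfloor\theta D\,P(y)^{1/r}\rfloor .
\]
A polynomial $R$ in $r$ variables of degree at most $D$ has $\binom{D+r}{r}=(1+o(1))D^r/r!$ coefficients, as $D\to\infty$. Requiring $\mult(R,y)\ge\mu_y$ for all $y\in\F_q^r$ imposes
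\[
\sum_y\binom{\mu_y+r-1}{r}=(\theta^r+o(1))\frac{D^r}{r!}
\]
homogeneous linear conditions on them. So for large $D$ some nonzero $R$ meets all the conditions.

Since $g_1,\ldots,g_r$ are algebraically independent, $R\circ g$ is not the zero polynomial. Its degree is at most $\Delta D$. By (\ref{eq:comp}) and Fact \ref{fa:sz},
\[
\sum_yP(y)\mu_y=\frac1{q^n}\sum_{a\in\F_q^n}\mu_{g(a)}\le\frac1{q^n}\sum_{a\in\F_q^n}\mult(R\circ g,a)\le\frac{\Delta D}{q}.
\]
Divide by $D$, let $D\to\infty$, and then let $\theta\to1$.
\end{IEEEproof}

Lemma \ref{le:mult} gives
\[
H_{1+1/r}(g(X))=-r\log\sum_yP(y)^{1+1/r}\ge r\log\frac q\Delta,
\]
which completes the proof of Theorem \ref{th:rank}.

\section{The Proofs of Theorems \ref{th:ptas} and \ref{th:algo}}
\subsection{Approximating the rank}
Let $g_1,\ldots,g_m$, $\Delta$, $r$ and $t$ be as in Theorem \ref{th:ptas}. The algorithm has three steps.
\begin{enumerate}
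\item Construct the smallest extension $L$ of $\F_q$ with $|L|\ge10m\Delta^{n+1}$, and choose $a\in L^n$ uniformly at random.
\item Compute $G_i(x)=g_i(a+x)-g_i(a)$ for $i=1,\ldots,m$. Let $\mathfrak m$ be the ideal $(x_1,\ldots,x_n)$, and let $\overline G_i$ be the class of $G_i$ in the algebra $B=L[x]/\mathfrak m^{t+1}$.
\item For $k=1,\ldots,t$, compute the linear span $V_k\subseteq B$ of the products of $k$ elements of $\{\overline G_1,\ldots,\overline G_m\}$, with repetitions allowed. Output
\[
\rho=\dim(V_1+\cdots+V_t)-\dim(V_2+\cdots+V_t).
\]
\end{enumerate}
We have $\log|L|=O(\log q+\log m+n\log\Delta)$, and $L$ can be constructed in randomized polynomial time, with failure probability at most $1/10$ \cite{Rab}. Steps 2 and 3 are linear algebra in dimension $\dim B\le(n+1)^t$. So the running time is as claimed.

Let $A$ be the $L$-subalgebra of $B$ generated by the $\overline G_i$, and let $I=V_1+\cdots+V_t$. Products of more than $t$ of the $\overline G_i$ vanish. Hence $A=L\oplus I$, the ideal $I$ is nilpotent, and $\rho=\dim I/I^2$. By Nakayama's lemma, elements of $I$ generate the algebra $A$ if and only if their classes span $I/I^2$.

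If $r=0$, then all the $g_i$ are constant and $\rho=0$. From now on assume $r\ge1$. The next lemma is the functional dependence of \cite{KS,PSS}. We include a proof for completeness.

\begin{lemma}\label{le:generic}
There is a set $J$ of $r$ indices such that the $g_j$, $j\in J$, are algebraically independent and, with probability at least $9/10$ over $a$, the $\overline G_j$, $j\in J$, generate $A$.
\end{lemma}
\begin{IEEEproof}
Over a perfect field, every finite generating set of a field extension contains a separating transcendence basis \cite[Ch.~VIII, \S4]{Lang}. So we can choose $J$ such that $g_J=(g_j)_{j\in J}$ is algebraically independent and every $g_i$ is separable algebraic over $\F_q(g_J)$.

For $i\notin J$, let $R_i(u,v)$ be an irreducible polynomial with $R_i(g_J,g_i)=0$. It generates the ideal of relations among $g_J$ and $g_i$, over $\F_q$ and hence over every extension. By Fact \ref{fa:bezout}, its degree is at most $\Delta^r$. By separability, $(\partial R_i/\partial v)(g_J,g_i)$ is a nonzero polynomial in $x$. The product of these polynomials over $i\notin J$ has degree at most $m\Delta^{n+1}$. By the Schwartz--Zippel lemma, it does not vanish at $a$ with probability at least $9/10$.

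Fix such an $a$ and an index $i\notin J$. By the implicit function theorem for formal power series, there is a series $F_i\in L[[u]]$ with no constant term such that
\[
R_i\bigl(g_J(a)+u,\ g_i(a)+F_i(u)\bigr)=0 .
\]
Substitute $u=G_J(x)$. Then $F_i(G_J)$ and $G_i$ are both solutions $v\in L[[x]]$, with no constant term, of $R_i(g_J(a)+G_J,\,g_i(a)+v)=0$. Since $\partial R_i/\partial v$ is nonzero at $(g_J(a),g_i(a))$, such a solution is unique. So $G_i=F_i(G_J)$. Reducing modulo $\mathfrak m^{t+1}$ shows that $\overline G_i$ is a polynomial in the $\overline G_j$, $j\in J$.
\end{IEEEproof}

On the event of Lemma \ref{le:generic} we have $\rho\le r$. Truncation can hide some of the $r$ generators. Each hidden generator, however, forces vanishing to a high order, and the bound on the degree limits how often this can happen.

\begin{lemma}\label{le:loss}
On the event of Lemma \ref{le:generic}, it holds that $(t+1)^{r-\rho}\le\Delta^r$.
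\end{lemma}
\begin{IEEEproof}
Choose $J'\subseteq J$, of size $\rho$, such that the $\overline G_j$ with $j\in J'$ give a basis of $I/I^2$. They generate $A$. So for each $j\in J\setminus J'$ there is a polynomial $Q_j$ with
\[
G_j-Q_j(G_{J'})\in\mathfrak m^{t+1}.
\]
In the polynomial ring $L[u_j:j\in J]$, define new variables $v_j$ and weights $w_j$ by
\[
(v_j,w_j)=\begin{cases}(u_j,\ 1)&\mbox{if } j\in J',\\ (u_j-Q_j(u_{J'}),\ t+1)&\mbox{if } j\in J\setminus J'.\end{cases}
\]
This change of variables is invertible, so every polynomial in $u$ has a unique expansion in the monomials $v^\alpha=\prod_jv_j^{\alpha_j}$. The substitution $u=G_J$ sends $v_j$ into $\mathfrak m^{w_j}$. Hence it sends $v^\alpha$ into $\mathfrak m^{w(\alpha)}$, where $w(\alpha)=\sum_jw_j\alpha_j$.

Let $D$ be a positive integer. Consider the linear map that sends a polynomial $R(u)$ of degree at most $D$ to the list of its coefficients of $v^\alpha$ with $w(\alpha)\le\Delta D$. We claim that this map is injective. If $R$ is in its kernel, then $R(G_J)\in\mathfrak m^{\Delta D+1}$. But $R(G_J)$ has degree at most $\Delta D$, so it is the zero polynomial. The $G_j$, $j\in J$, are algebraically independent, and therefore $R=0$.

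Comparing dimensions, we obtain, as $D\to\infty$,
\[
(1+o(1))\frac{D^r}{r!}=\binom{D+r}{r}\le|\{\alpha:w(\alpha)\le\Delta D\}|=(1+o(1))\frac{(\Delta D)^r}{r!\,(t+1)^{r-\rho}} .
\]
The lemma follows.
\end{IEEEproof}

Since $t+1>\Delta^{1/\epsilon}$, Lemma \ref{le:loss} gives
\[
r-\rho\le r\,\frac{\log\Delta}{\log(t+1)}\le\epsilon r .
\]
The algorithm fails with probability at most $1/5$. This proves Theorem \ref{th:ptas}.

\subsection{Approximating the entropy}
Given $f$, compute $f^\sharp$. For fixed $d$ this takes polynomial time: if $q>d$ we only delete the constant terms, and if $q\le d$ each monomial of $f$ produces at most $(b+1)^d$ terms. The degree bound $\Delta\le d2^{d-1}$ does not depend on $n$, $m$ or $q$.

Apply Theorem \ref{th:ptas} to $f^\sharp$, with $\epsilon/(1+\epsilon)$ in place of $\epsilon$. In polynomial time, and with probability at least $2/3$, we get an integer $\rho$ with
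\[
\rho\le\rk(f^\sharp)\le(1+\epsilon)\rho .
\]
Output
\[
h=\frac\rho N\log\frac{q^{b+2}}\Delta .
\]
Then (\ref{eq:algo}) follows from (\ref{eq:main}) and (\ref{eq:kappa}). If $q>d$, we have $\rk(f^\sharp)=\rk(f)$, and we may instead output $h=\rho\log(q/d)$. Theorem \ref{th:rank}, applied to $f$ with $\Delta=d$, then gives (\ref{eq:algo}) with $\log(qd)/\log(q/d)$ in place of $\kappa$. This proves Theorem \ref{th:algo}.

\begin{thebibliography}{99}
\bibitem{BBJP} V. Bhargava, M. Bl\"aser, G. Jindal, and A. Pandey, ``A deterministic PTAS for the algebraic rank of bounded degree polynomials'', in: \emph{Proc. 30th ACM-SIAM Symposium on Discrete Algorithms}, 2019.
\bibitem{BC} J. Bri\"et and D. Castro-Silva, ``Random restrictions of high-rank tensors and polynomial maps'', \emph{Discrete Analysis}, 2024.
\bibitem{BCS} P. B\"urgisser, M. Clausen, and M.A. Shokrollahi, \emph{Algebraic Complexity Theory}, Springer, 1997.
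\bibitem{CM} A. Cafure and G. Matera, ``Improved explicit estimates on the number of solutions of equations over a finite field'', \emph{Finite Fields and Their Applications}, vol. \textbf{12}, 155--185, 2006.
\bibitem{CGV} F. Cicalese, L. Gargano, and U. Vaccaro, ``Bounds on the entropy of a function of a random variable and their applications'', \emph{IEEE Transactions on Information Theory}, vol. \textbf{64}, 2018; arXiv:1712.07906.
\bibitem{DGW} Z. Dvir, A. Gabizon, and A. Wigderson, ``Extractors and rank extractors for polynomial sources'', \emph{Computational Complexity}, vol. \textbf{18}, 1--58, 2009.
\bibitem{DGRV} Z. Dvir, D. Gutfreund, G. Rothblum, and S. Vadhan, ``On approximating the entropy of polynomial mappings'', in: \emph{Proc. 2nd Innovations in Computer Science Conference}, 460--475, 2011.
\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf, and M. Sudan, ``Extensions to the method of multiplicities, with applications to Kakeya sets and mergers'', \emph{SIAM Journal on Computing}, vol. \textbf{42}, 2305--2328, 2013.
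\bibitem{GSS} Z. Guo, N. Saxena, and A. Sinhababu, ``Algebraic dependencies and PSPACE algorithms in approximative complexity over any field'', \emph{Theory of Computing}, vol. \textbf{15}, 2019.
\bibitem{GVJZ} Z. Guo, B.L. Volk, A. Jalan, and D. Zuckerman, ``Extractors for images of varieties'', in: \emph{Proc. 55th ACM Symposium on Theory of Computing}, 2023.
\bibitem{Has} J. H{\aa}stad, ``Some optimal inapproximability results'', \emph{Journal of the ACM}, vol. \textbf{48}, 798--859, 2001.
\bibitem{KLP} T. Kasami, S. Lin, and W.W. Peterson, ``New generalizations of the Reed--Muller codes, I: Primitive codes'', \emph{IEEE Transactions on Information Theory}, vol. \textbf{14}, 189--199, 1968.
\bibitem{Kuhn} N.J. Kuhn, ``Generic representations of the finite general linear groups and the Steenrod algebra: I'', \emph{American Journal of Mathematics}, vol. \textbf{116}, 327--360, 1994.
\bibitem{KS} M. Kumar and S. Saraf, ``Arithmetic circuits with locally low algebraic rank'', \emph{Theory of Computing}, vol. \textbf{13}, 2017.
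\bibitem{Lang} S. Lang, \emph{Algebra}, revised 3rd edition, Springer, 2002.
\bibitem{MH} P. Malacaria and J. Heusser, ``Information theory and security: Quantitative information flow'', in: \emph{Formal Methods for Quantitative Aspects of Programming Languages}, Lecture Notes in Computer Science, vol. \textbf{6154}, Springer, 2010.
\bibitem{PSS} A. Pandey, N. Saxena, and A. Sinhababu, ``Algebraic independence over positive characteristic: New criterion and applications to locally low-algebraic-rank circuits'', \emph{Computational Complexity}, vol. \textbf{27}, 617--670, 2018.
\bibitem{PW} C. Peikert and B. Waters, ``Lossy trapdoor functions and their applications'', \emph{SIAM Journal on Computing}, vol. \textbf{40}, 1803--1844, 2011.
\bibitem{Rab} M.O. Rabin, ``Probabilistic algorithms in finite fields'', \emph{SIAM Journal on Computing}, vol. \textbf{9}, 273--280, 1980.
\end{thebibliography}
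\end{document}
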